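# Cuspidal characters and automorphisms, by the Euclidean algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Malle's theorem that a cuspidal character of a quasi-simple group of Lie type has the same stabiliser in the automorphism group as some semisimple character in its Lusztig series. The obstruction is measured by the difference of two counts, each symmetric in a pair of commuting Frobenius maps. The Euclidean algorithm then reduces the problem to a graph automorphism of order 2, which is treated directly. The argument also proves Späth's condition $A'(\infty)$ for all characters in all types.

## 1. Introduction

Let $\mathbf G$ be a simple, simply connected algebraic group over $\overline{\mathbb F}_p$ with a Steinberg map $F$. By a quasi-simple group of Lie type we mean a central quotient of a quasi-simple group $\mathbf G^F$. Suzuki and Ree groups are included.

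**Theorem 1** (Malle [M17, Theorem 1]). *Let $G$ be a quasi-simple finite group of Lie type. For every cuspidal character $\rho$ of $G$ there is a semisimple character $\chi$ in the rational Lusztig series of $\rho$ with the same stabiliser as $\rho$ in $\operatorname{Aut}(G)$.*

The theory for groups with connected centre describes how automorphisms permute the orbits of the diagonal automorphisms on $\operatorname{Irr}(G)$. The difficulty is the action inside an orbit. We settle it by proving the following statement, known as condition $A'(\infty)$.

**Theorem 2.** *Let $F$ be a Frobenius map and $O$ an orbit of the diagonal automorphisms on $\operatorname{Irr}(\mathbf G^F)$. Then the stabiliser of $O$ in the standard group of graph and field automorphisms fixes a character in $O$.*

**Previous proofs.** Malle reduces Theorem 1 to quasi-isolated series and goes through their classification. He uses Brauer trees, Zsigmondy primes, explicit decompositions of Lusztig induction and computer calculations. For type A he quotes Cabanes–Späth [CS17a], who use generalised Gelfand–Graev characters. Type C was also obtained in [CS17b] and [T].

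Cabanes and Späth [CS19] later proved Theorem 2 in types B, C and E by Shintani descent. Späth completed Theorem 2 in type D in two papers [S1, S2], which also prove an extendibility statement not considered here. Her proof starts from Malle's theorem. The recent pinned Jordan decomposition of Arote and Mishra [AM] also uses that theorem.

**What is new.** The statements are known and the proof is new. Comparing character counts by Shintani descent is an idea of [CS19], also used in [S2] for type ${}^2D$. We add two things.

1. We give one symmetric formula, valid in every type and for every pair of commuting standard Frobenius maps (Lemma 4). It allows the Euclidean algorithm to eliminate field automorphisms altogether.
2. We treat the graph automorphism in type D by an elementary observation on conjugacy classes of orthogonal groups (Lemma 6).

The proof needs no reduction to quasi-isolated series, no classification of them, no block theory, no generalised Gelfand–Graev characters and no computer. It uses no result of [M17] and no known case of Theorem 2. Besides textbook facts, it quotes the results (J), (U), (C) and (Z) stated in §2.

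## 2. Notation and quoted results

Fix a pinning of $\mathbf G$ with maximal torus $\mathbf T$, and let $Z$ be the centre of $\mathbf G$. Put $E=\langle F_p\rangle\times\Gamma$, where $F_p$ is the standard Frobenius map and $\Gamma$ is the group of pinned graph automorphisms. Set $\deg(F_p^m\gamma)=m$ for $\gamma\in\Gamma$. The elements of positive degree are Frobenius maps. The group $E$ also acts on the regular embedding
$$\tilde{\mathbf G}=(\mathbf G\times\mathbf T)/\{(z,z^{-1}):z\in Z\}.$$

In §§2–5, $F$ is any element of $E$ of positive degree, $G=\mathbf G^F$ and $\tilde G=\tilde{\mathbf G}^F$. We do not assume that $G$ is quasi-simple. Exponents denote fixed points and subscripts denote stabilisers.

An **orbit** means a $\tilde G$-orbit $O$ on $\operatorname{Irr}(G)$. We write $E_O$ for its stabiliser in $C_E(F)$. Theorem 2 says that $E_O$ has a fixed point in $O$. Since $\tilde G/G$ is abelian, all $\chi\in O$ have the same stabiliser $\tilde G_\chi$. Put
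$$A_O=\operatorname{Irr}(\tilde G/\tilde G_\chi)\le \operatorname{Irr}(\tilde G/G).$$

For $z\in Z$, choose $t\in\mathbf G$ with $t^{-1}F(t)=z$, and write $z\cdot\chi$ for the conjugate of $\chi\in\operatorname{Irr}(G)$ by $t$. This defines an action of $Z$ with the same orbits as $\tilde G$. In particular $|O|$ divides $|Z|$. For $\sigma\in C_E(F)$ we have $\sigma(z\cdot\chi)=\sigma(z)\cdot\sigma\chi$.

Let $\pi:\tilde{\mathbf G}^*\to\mathbf G^*$ be dual to $\mathbf G\to\tilde{\mathbf G}$, and let $\sigma^*$ be the pinned dual of $\sigma\in E$. Write $\tilde G^*$ and $G^*$ for the $F^*$-fixed points. Then $\pi$ maps $\tilde G^*$ onto $G^*$, with central kernel $K$. Duality gives an isomorphism $\kappa\mapsto\hat\kappa$ from $K$ to $\operatorname{Irr}(\tilde G/G)$, with $\hat\kappa\circ\sigma=\widehat{\sigma^*(\kappa)}$. We write $\operatorname{Uch}$ for the set of unipotent characters.

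**(J) Jordan decomposition for connected centre.** The irreducible characters $\chi_{\tilde s,\lambda}$ of $\tilde G$ are labelled by the $\tilde G^*$-classes of pairs $(\tilde s,\lambda)$, with $\tilde s\in\tilde G^*$ semisimple and $\lambda\in\operatorname{Uch}(C_{\tilde G^*}(\tilde s))$ [L84]. The labelling can be chosen to satisfy the following.

- **(J1)** $\hat\kappa\,\chi_{\tilde s,\lambda}=\chi_{\kappa\tilde s,\lambda}$ for $\kappa\in K$ [DM, Theorem 7.1].
- **(J2)** $\chi_{\tilde s,\lambda}\circ\sigma=\chi_{\sigma^*(\tilde s),\,\lambda\circ\sigma^{*-1}}$ for $\sigma\in C_E(F)$ [CS13, Theorem 3.1].
- **(J3)** $\chi_{\tilde s,1}$ is the semisimple character of its series. If $\chi_{\tilde s,\lambda}$ is cuspidal, then so is $\lambda$ [GM, Theorem 3.2.22].
- **(J4)** The restriction of $\chi_{\tilde s,\lambda}$ to $G$ is multiplicity free, and its constituents lie in $\mathcal E(G,\pi(\tilde s))$ [L88].

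The labelling and (J3) also hold for Suzuki and Ree groups. Note that (J2) concerns $\tilde G$ only. It says nothing about the action inside an orbit.

**(U) Unipotent characters depend only on the diagram.** *For each Dynkin diagram $D$ there is a finite $\operatorname{Aut}(D)$-set $U(D)$ with the following property. If $\mathbf H$ is connected reductive with diagram $D$ and Frobenius map $x$, there is a bijection $\operatorname{Uch}(\mathbf H^x)\to U(D)^x$. It is equivariant for all automorphisms and Frobenius maps of $\mathbf H$ that commute with $x$.*

This is [CS19, Proposition 3.4]. We recall how it is read off from Lusztig's lists and from the action of automorphisms on them [M08, Theorem 2.5]. For connected $D$, let $U(D)$ be the set of labels for the split group. In a twisted group the automorphisms act trivially on both sides, so only the cardinalities have to agree.

- The groups ${}^2A_n$ and ${}^2E_6$ have the same labels as the split groups, and the graph automorphism fixes them all.
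- The group ${}^3D_4$ has 8 unipotent characters, and triality fixes 8 labels.
- For ${}^2D_n$, move the largest entry occurring in only one row of a symbol to the other row. This matches symbols of defect $2 \bmod 4$ with non-degenerate symbols of defect $0\bmod 4$.

For general $D$, take the product over the components.

**(C) Cuspidal unipotent characters** ([L84], [M08, Theorem 2.5]). *Let $\mathbf H$ be simple with Steinberg map $x$. Each cuspidal unipotent character of $\mathbf H^x$ is fixed by every bijective endomorphism of $\mathbf H$ commuting with $x$. The classical types $A,{}^2A,B,C,D,{}^2D$ have at most one such character, and ${}^2B_2$ has two.*

Finally, let $U_n\le \mathrm{SL}_n(q)$ be the upper unitriangular group. Let $\psi$ be a non-trivial additive character of $\mathbb F_q$ that factors through the trace to $\mathbb F_p$. For a composition $\mu$ of $n$, put $\psi_\mu(u)=\psi\big(\sum u_{i,i+1}\big)$, summing over those $i$ for which $i$ and $i+1$ lie in the same block of $\mu$.

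**(Z)** (Zelevinsky [Z, §12]). *Every irreducible character of $\mathrm{GL}_n(q)$ has multiplicity one in $\operatorname{Ind}_{U_n}^{\mathrm{GL}_n(q)}\psi_\mu$ for some $\mu$.*

We now restate (J) in terms of orbits, as in [L88]. For semisimple $s\in\mathbf G^*$ put $\mathbf H_s=C^\circ_{\mathbf G^*}(s)$ and $A(s)=C_{\mathbf G^*}(s)/\mathbf H_s$. Centralisers of semisimple elements of $\tilde{\mathbf G}^*$ are connected. Hence the commutator of lifts, $g\mapsto[\tilde g,\tilde s]$, induces an injective homomorphism $\omega_s:A(s)\to\ker\pi$. In particular $A(s)$ is abelian.

A **triple** is $(s,\lambda,a)$, where $s\in G^*$ is semisimple, $\lambda\in\operatorname{Uch}(\mathbf H_s^{F^*})$, and $a\in A(s)^{F^*}$ fixes $\lambda$.

**Lemma 1.** *The orbits $O(s,\lambda)\subseteq\mathcal E(G,s)$ are labelled by the $G^*$-classes of pairs $(s,\lambda)$. The map*
$$(s,\lambda,a)\mapsto\big(O(s,\lambda),\ \widehat{\omega_s(a)}\big)$$
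*is a bijection from the $G^*$-classes of triples onto $\{(O,\alpha):\alpha\in A_O\}$. It carries the action of $\sigma^*$ to composition with $\sigma$, for every $\sigma\in C_E(F)$.*

*Proof.* By Clifford theory and (J4), the orbits $O$ correspond to the $K$-orbits on $\operatorname{Irr}(\tilde G)$. Moreover, $A_O$ is the stabiliser in $\operatorname{Irr}(\tilde G/G)$ of any character above $O$. For $s=\pi(\tilde s)$, the map $\pi$ identifies the unipotent characters of $C_{\tilde G^*}(\tilde s)$ and $\mathbf H_s^{F^*}$. So (J1) gives the labelling.

Also by (J1), $\hat\kappa$ fixes $\chi_{\tilde s,\lambda}$ exactly when $(\kappa\tilde s,\lambda)$ is $\tilde G^*$-conjugate to $(\tilde s,\lambda)$. This says that $\kappa=\omega_s(a)$ for some $a\in A(s)^{F^*}$ fixing $\lambda$, which gives the bijection. Equivariance follows from (J2) and the definition of $\omega_s$. ∎

## 3. Two symmetric counts

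Let $\sigma\in C_E(F)$. Call the pair $(F,\sigma)$ **good** if every $\sigma$-stable orbit in $\operatorname{Irr}(\mathbf G^F)$ contains a $\sigma$-fixed character. Define
$$k(F,\sigma)=|\operatorname{Irr}(\mathbf G^F)^\sigma|,\qquad N(F,\sigma)=\sum_{O=\sigma O}|A_O^{\,\sigma}|.$$

**Lemma 2.** *The pair $(F,\sigma)$ is good if and only if $k(F,\sigma)=N(F,\sigma)$.*

*Proof.* Let $O$ be $\sigma$-stable. The abelian group $Q=\tilde G/\tilde G_\chi$ acts simply transitively on $O$. So $O^\sigma$ is either empty or of size $|Q^\sigma|=|A_O^{\,\sigma}|$. Now sum over $O$. ∎

The next lemma is the counting form of Shintani descent [Sh].

**Lemma 3.** *If $\deg\sigma>0$, then $k(F,\sigma)=k(\sigma,F)$.*

*Proof.* In $\mathbf G\rtimes E$, count the $\mathbf G$-classes of commuting pairs in $\mathbf GF\times\mathbf G\sigma$. By Lang's theorem we may take the first entry to be $F$. So the count is the number of $G$-classes in $G\sigma$. By Burnside's lemma this is
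$$\frac1{|G|}\,\#\{(g,y)\in G\times G\sigma: ygy^{-1}=g\},$$
which is the number of $\sigma$-stable conjugacy classes of $G$. By Brauer's permutation lemma it equals $k(F,\sigma)$. The original count is symmetric in $F$ and $\sigma$. ∎

**Lemma 4.** *If $\deg\sigma>0$, then $N(F,\sigma)=N(\sigma,F)$.*

*Proof.* We work in the dual group and write $F,\sigma$ for $F^*,\sigma^*$. By Lemma 1, $N(F,\sigma)$ is the number of $\sigma$-fixed $G^*$-classes of triples. Sort these by the $\mathbf G^*$-class $\mathcal C$ of their first entry. Only classes stable under both $F$ and $\sigma$ contribute.

Fix such a class $\mathcal C$ and any $s\in\mathcal C$. Put $\mathbf H=\mathbf H_s$ and $A=A(s)$. Let $M=\mathbf G^*\rtimes\langle F,\sigma\rangle$. The group $M_s/\mathbf H$ has $A$ as a normal subgroup, and it acts on the Dynkin diagram $D$ of $\mathbf H$. Let $X$ and $Y$ be the cosets of $A$ in $M_s/\mathbf H$ lying over $F$ and $\sigma$. We claim that $\mathcal C$ contributes
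$$\frac1{|A|}\sum_{\substack{(x,y,a)\in X\times Y\times A\\ \text{pairwise commuting}}}\big|U(D)^{\langle x,y,a\rangle}\big|. \tag{$*$}$$
This is symmetric in $F$ and $\sigma$, so the claim proves the lemma.

Let $\mathcal Q$ be the set of quadruples $(s',\dot x,\lambda,a)$ such that

- $s'\in\mathcal C$, and $\dot x\in\mathbf G^*F$ fixes $s'$;
- $\lambda\in\operatorname{Uch}(\mathbf H_{s'}^{\dot x})$, and $a\in A(s')^{\dot x}$ fixes $\lambda$.

The group $M$ acts on $\mathcal Q$ by conjugation. Its subgroup $\mathbf G^*$ is transitive on $\mathcal C$, and by Lang's theorem also on $\mathbf G^*F$. This gives two descriptions of $\mathcal Q/\mathbf G^*$.

Taking $\dot x=F$ identifies $\mathcal Q/\mathbf G^*$, together with its $\sigma$-action, with the set of $G^*$-classes of triples over $\mathcal C$.

Taking $s'=s$ identifies it with $\mathcal R/A$, where $\mathcal R$ is the finite set of $\mathbf H$-classes of quadruples with first entry $s$. Here $\sigma$ acts as any element of $Y$ does. By Burnside's lemma for the coset $Y$, the contribution of $\mathcal C$ is therefore
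$$\frac1{|A|}\sum_{y\in Y}|\mathcal R^y|.$$

Map $\mathcal R$ to $X\times A$ by $(s,\dot x,\lambda,a)\mapsto(\dot x\mathbf H,a)$. A $y$-fixed element maps to a pair $(x,a)$ such that $x,y,a$ commute pairwise. Fix such $x,y,a$ and a representative $\dot x$ of $x$. By Lang's theorem in $\mathbf H$, all representatives of $x$ are $\mathbf H$-conjugate. It follows that $y$ and $a$ have representatives commuting with $\dot x$, and that the fibre over $(x,a)$ is $\operatorname{Uch}(\mathbf H^{\dot x})^a$. By (U), the number of $y$-fixed points in this fibre is $|U(D)^{\langle x,y,a\rangle}|$. This proves $(*)$. ∎

Since $F$ acts trivially on $\mathbf G^F$, and by Lemmas 2–4, we have two rules:

- **(R1)** $(F,\sigma)$ is good if and only if $(F,\sigma F)$ is good.
- **(R2)** If $\deg\sigma>0$, then $(F,\sigma)$ is good if and only if $(\sigma,F)$ is good.

## 4. The two base cases

The first base case uses the multiplicity-one idea of [CS17a]. We need it only for the split group, where (Z) suffices.

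**Lemma 5.** *If $G=\mathrm{SL}_n(q)$, every orbit $O$ contains an $E_O$-fixed character.*

*Proof.* Put $\Psi_\mu=\operatorname{Ind}_{U_n}^G\psi_\mu$. The orbit $O$ is the set of constituents of the restriction of an irreducible character of $\mathrm{GL}_n(q)$. By (Z) and Frobenius reciprocity, there is $\mu$ such that exactly one member of $O$ occurs in $\Psi_\mu$. So it suffices to show that $E$ fixes $\Psi_\mu$.

The map $F_p$ fixes $\psi_\mu$. The graph automorphism sends $\psi_\mu$ to $\psi_{\mu'}$, where $\mu'$ is $\mu$ reversed.

Let $L_\mu\le G$ be the block diagonal subgroup of shape $\mu$. Then $\Psi_\mu$ is the Harish-Chandra induction of $\operatorname{Ind}_{U_n\cap L_\mu}^{L_\mu}\psi_\mu$, and Harish-Chandra induction does not depend on the parabolic subgroup. The permutation matrix $w$ that reverses the order of the blocks conjugates $(L_\mu,\psi_\mu|_{U_n\cap L_\mu})$ to the corresponding pair for $\mu'$. If $\det w=-1$, some block has odd size, and we multiply $w$ by the scalar $-1$ on that block. So the two pairs are conjugate in $G$, and $\Psi_\mu=\Psi_{\mu'}$. ∎

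**Lemma 6.** *Let $\mathbf G$ be of type $D_n$ with $p$ odd. Let $\gamma\in\Gamma$ have order 2 and commute with $F$. If $F$ acts trivially on $Z$, then $(F,\gamma)$ is good.*

*Proof.* Write $\mathbf G=\operatorname{Spin}(V)$ in such a way that $\gamma$ is induced by a reflection $r\in \mathrm O(V)$ defined over $\mathbb F_p$. The map $F$ is $F_p^m$ or $F_p^m\gamma$, so it comes from a rational structure on $V$ for which $r$ is rational.

Let $\langle h\rangle$ be the kernel of $\mathbf G\to\mathrm{SO}(V)$. Then $|Z|=4$, and
$$\gamma(z)=hz\qquad\text{for } z\in Z\setminus\langle h\rangle. \tag{1}$$
Fix such a $z$. The group $\Omega=G/\langle h\rangle$ has index 2 in $S=\mathrm{SO}(V)^F$. On $\operatorname{Irr}(\Omega)$, the action of $h$ is induced by $S\setminus\Omega$. The action of $z$ is induced by an element $t\in\mathrm{SO}(V)$ with $F(t)=-t$. Let $\delta$ be conjugation by $t$ on $S$. Since $t^2$ and $[r,t]$ lie in $S$, the maps $\gamma$ and $\delta$ act on the conjugacy classes of $S$ as commuting permutations of order at most 2.

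*Step 1: every conjugacy class of $S$ is fixed by $\gamma$ or by $\delta$.* Let $g\in S$ and $\mathbf C=C_{\mathrm O(V)}(g)$. For $\epsilon=\pm1$ and odd $i$, let $m_{\epsilon,i}$ be the number of Jordan blocks of $g$ with eigenvalue $\epsilon$ and size $i$. Modulo its unipotent radical, $\mathbf C$ is a direct product of general linear groups, symplectic groups and the orthogonal groups $\mathrm O_{m_{\epsilon,i}}$. This is [LS, Theorem 3.1], applied on the generalised eigenspaces of $g$. Each orthogonal factor is $F$-stable, because $F$ preserves $\epsilon$ and $i$.

Suppose some $m_{\epsilon,i}$ is non-zero. The non-identity component of that factor determines an $F$-stable component of $\mathbf C$, whose elements have determinant $(-1)^i=-1$ on $V$. By Lang's theorem it contains an $F$-fixed element $c$. Then $rc^{-1}\in S$ conjugates $g$ to $\gamma(g)$.

Otherwise $\mathbf C$ is connected. It contains $-1$, so Lang's theorem gives $c\in\mathbf C$ with $F(c)=-c$. Then $tc^{-1}\in S$ conjugates $g$ to $\delta(g)$. This proves Step 1.

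Evaluating on each class, we obtain
$$f+\gamma\delta f=\gamma f+\delta f\qquad\text{for every class function } f \text{ on } S. \tag{2}$$

*Step 2: the fixed character.* Let $O$ be a $\gamma$-stable orbit and $\chi\in O$. By hypothesis $Z\le G$. All members of $O$ have the same central character on $Z$, which is therefore $\gamma$-invariant. By (1) it is trivial on $h$. Hence $O\subseteq\operatorname{Irr}(\Omega)$.

Apply (2) to $f=\operatorname{Ind}_\Omega^S\chi$ and restrict to $\Omega$. Since $f|_\Omega=\chi+h\cdot\chi$, we get
$$\chi\in\{\gamma\chi,\ \ h\cdot\gamma\chi,\ \ z\cdot\chi,\ \ hz\cdot\chi\}.$$

- In the first case, $\gamma$ fixes $\chi$.
- In the second case, $\gamma$ fixes $z\cdot\chi$, since $\gamma(z\cdot\chi)=zh\cdot\gamma\chi=z\cdot\chi$.
- In the last two cases, the kernel of the action of $Z$ on $O$ contains $z$ or $hz$. This kernel is $\gamma$-stable, so by (1) it is all of $Z$. Thus $O=\{\chi\}$, and $\gamma$ fixes $\chi$. ∎

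## 5. Proof of Theorem 2

**Every pair $(F,\sigma)$ is good.** We use induction on $\deg F$. By (R1) we may assume $0\le\deg\sigma<\deg F$. If $\deg\sigma>0$, then $(\sigma,F)$ is good by induction, and (R2) applies. So we may assume $\sigma=\gamma\in\Gamma$ and $\gamma\ne1$. Then $\gamma$ has order 2 or 3.

If this order is prime to $|Z|$, then it is prime to the size of every orbit, so $\gamma$ has a fixed point on each orbit that it stabilises.

Otherwise $\gamma$ has order 2, and $\mathbf G$ has type A, or type D with $p$ odd. By (R1) and (R2), the pairs
$$(F,\gamma),\qquad (F,F\gamma),\qquad (F\gamma,F),\qquad (F\gamma,\gamma)$$
are all good as soon as one of them is. So we may replace $F$ by $F\gamma$. In type A, one of $F$ and $F\gamma$ is split, and Lemma 5 applies. In type D, $F_p$ acts on $Z$ either trivially or as $\gamma$ does. Hence one of $F$ and $F\gamma$ acts trivially on $Z$, and Lemma 6 applies.

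**A common fixed point.** We now know that each element of $E_O$ fixes a point of $O$. For $\mathrm{SL}_n(q)$ the theorem is Lemma 5. For $\mathrm{SU}_n(q)$ the group $C_E(F)/\langle F\rangle$ is cyclic, so a fixed point of a generator of $E_O/\langle F\rangle$ will do.

In all other types $|O|\le|Z|\le4$. Suppose $E_O$ has no fixed point in $O$. Then it is either transitive on at least two points, or it has two orbits of length 2. In the first case some element has no fixed point, by Burnside's lemma. In the second case the same holds, because a group is not the union of two proper subgroups. Either way we have a contradiction. ∎

## 6. Proof of Theorem 1

All characters in a rational series have the same central character, and every automorphism of a central quotient of $\mathbf G^F$ lifts to $\mathbf G^F$. So we may assume $G=\mathbf G^F$. We use the description of $\operatorname{Aut}(G)$ in [GLS, §2.5].

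**The general case.** Assume that $(\mathbf G,p)$ is not $(B_2,2)$, $(F_4,2)$ or $(G_2,3)$. Then we may take $F\in E$, and $\tilde G\rtimes C_E(F)$ induces all automorphisms of $G$.

Let $\rho\in O=O(s,\lambda)$ be cuspidal. The characters of $\tilde G$ above $\rho$ are cuspidal, so $\lambda$ is cuspidal by (J3). The semisimple characters of $\mathcal E(G,s)$ form the orbit $O'=O(s,1)$.

We claim that $\lambda$ is fixed by every map $g\sigma^*$ that fixes $s$, where $g\in G^*$ and $\sigma\in C_E(F)$. On passing to the adjoint quotient of $\mathbf H_s$, the character $\lambda$ becomes a tensor product of cuspidal unipotent characters. There is one factor for each $F^*$-orbit of components of the diagram. At most one of these factors is not classical:

- If $G$ is classical, $F^*$ acts on the roots by a signed permutation of coordinates, so no factor ${}^3D_4$ occurs and all factors are classical.
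- Otherwise the diagram of $\mathbf H_s$ is a proper subdiagram of the affine diagram of type $D_4$, $E_n$, $F_4$ or $G_2$. Such a subdiagram has at most one component not of type A.

By (C), the product of the classical factors has only one cuspidal unipotent character, and the character of the remaining factor is invariant. This proves the claim.

By the claim and Lemma 1, we have $A_O=A_{O'}$ and $E_O=E_{O'}$. The first equality says that all members of $O$ and $O'$ have the same stabiliser $I$ in $\tilde G$. By Theorem 2 there are $E_O$-fixed characters $\rho_0\in O$ and $\chi_0\in O'$.

Let $t\in\tilde G$ and $\sigma\in C_E(F)$. If $t\sigma$ fixes $\rho_0$ or $\chi_0$, then $\sigma\in E_O$, and hence $t\in I$. So both characters have stabiliser $I\rtimes E_O$. Finally, write $\rho={}^u\rho_0$ with $u\in\tilde G$. Then $\chi={}^u\chi_0$ is a semisimple character in $\mathcal E(G,s)$ with the same stabiliser as $\rho$.

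**The three remaining cases.** These include the Suzuki and Ree groups. Here $Z=1$, so the series $\mathcal E(G,s)$ of $\rho$ contains a unique semisimple character $\chi$. Automorphisms of $G$ come from bijective endomorphisms of $\mathbf G$, so they permute the series and the semisimple characters. Hence the stabiliser of $\chi$ is that of the series, and it contains the stabiliser of $\rho$. It remains to show that it fixes $\rho$.

For $s=1$ this is (C). For $s\ne1$, all components of $\mathbf H_s$ have type A, B or C, and at most one is not of type A. If $F$ is a Frobenius map, then $\rho$ is the only cuspidal character in its series, by (J3) and (C). If $G$ is a Suzuki or Ree group, the only possible non-classical factor is a single ${}^2B_2$, so the series has at most two cuspidal characters. These cannot be interchanged, because $\operatorname{Out}(G)$ has odd order. ∎
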